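\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Acyclicity, games and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\Sig}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pii}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\Go}{\mathbb{G}_0}
\newcommand{\Bo}{\mathbb{B}_0}
\newcommand{\N}{{\cal N}}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\head}[1]{\noindent\underline{\bf #1}\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
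\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 03E60, 54H05}

\ufootnote{{\it Keywords and phrases.}~acyclic, antichain basis, Borel determinacy, potential complexity, reduction}

\noindent {\bf Abstract.} Lecomte found, for each non self-dual Borel class $\Ga$, a finite antichain basis for the Borel relations which are not potentially in $\Ga$ and satisfy an acyclicity condition. We give a short proof of the full theorem from textbook results. A single Borel game replaces the Debs-Lecomte dichotomy, its injective versions, and the representation theorem for Borel sets behind it. A single construction then gives the injective reductions on the whole product, for all the classes containing the closed sets.

\section{Introduction}

$\bullet$ Our notation follows [K]. Let $A$ be a binary relation on $X$. We write $s(A):=A\cup A^{-1}$, and $\Delta (X)$, or just $\Delta$, for the diagonal. A {\bf graph} is an irreflexive symmetric relation, and an {\bf oriented graph} is an irreflexive antisymmetric one. A symmetric relation is {\bf acyclic} if it has no cycle through three or more distinct points (loops are allowed), and $A$ is {\bf Acyclic} if $s(A)$ is acyclic. We call $A$ {\bf locally countable} if all its horizontal and vertical sections are countable.

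Throughout, $\Ga$ is one of the classes $\Sig\xi$, $\Pii\xi$, where $1\leq\xi <\omega_1$ is its {\bf rank}, and $\check\Ga$ is the dual class. The following notion comes from [Lo2].

\begin{defi} (Louveau) A Borel relation on a Polish space $X$ is $\pot (\Ga )$ if it belongs to $\Ga$ in $(X,\sigma )\times (X,\tau )$, for some finer Polish topologies $\sigma ,\tau$ on $X$.\end{defi}

 An {\bf embedding} of $(X,A)$ into $(Y,B)$ is a continuous injection $f:X\rightarrow Y$ with $A=(f\times f)^{-1}(B)$. An {\bf antichain} is a family of relations none of which embeds into another. A {\bf basis} for a class of relations on Polish spaces is a subfamily such that each member of the class embeds some member of the subfamily. A relation forming a basis by itself is {\bf minimum}.\bigskip

\noindent $\bullet$ Fix $s_n\in 2^n$, for $n\in\omega$, so that each finite binary sequence is extended by some $s_n$. The oriented graph of the Kechris-Solecki-Todor\v cevi\'c dichotomy [K-S-T] and its bipartite version are
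$$\Go :=\{ (s_n0\gamma ,s_n1\gamma )\mid n\in\omega\wedge\gamma\in 2^\omega\}\mbox{,}\qquad
\Bo :=\{ (0\alpha ,1\beta )\mid (\alpha ,\beta )\in\Go\} .$$
The Debs-Lecomte dichotomy [L1] provides a test for potential complexity at each rank. This test is a pair of continuous maps which reduce a fixed relation $S$ only on $\overline S$, and cycles prevent a reduction everywhere. In [L3], Lecomte showed that acyclicity removes this obstruction.\bigskip

\noindent {\bf Notation.}~Let $N_s$ be the set of $\alpha\in 2^\omega$ extending $s$. If $A$ is a relation on $2^\omega$, then $A^=$, $A^\square$, $A^\sqsubset$, $A^\sqsupset$ are obtained by adding to $A$ the sets $\emptyset$, $\Delta (2^\omega )$, $\Delta (N_0)$, $\Delta (N_1)$ respectively. Given $R\subseteq N_0\times N_1$, we let $\cal A$ consist of the relations $A^e$, where
$$A\in\big\{ R,\ R\cup\overline R^{-1},\ R\cup (\overline R^{-1}\setminus R^{-1}),\ s(R)\big\}\quad\mbox{and}\quad e\in\{ =,\square ,\sqsubset ,\sqsupset\}\mbox{,}$$
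with the exception of $s(R)^\sqsupset$. Here is the main theorem of [L3].

\begin{thm} \label{main} (Lecomte) For each $\Ga$ there is a concrete $R\subseteq N_0\times N_1$ as follows.\smallskip

\noindent (1) $R$ is complete among the intersections of a $\check\Ga$ set and a closed set.\smallskip

\noindent (2) If $\Ga\not=\Sig1$, then $\cal A$ is an antichain, and its members are Acyclic and not $\pot (\Ga )$.\smallskip

\noindent (3) Assume that $\Ga$ has rank at least two, and consider the non-$\pot (\Ga )$ Borel relations $P$ contained in some $\pot (F_\sigma )$ Acyclic relation $G$. Then\smallskip

(i) $\cal A$ is a basis for these relations,

(ii) $R$ is minimum among those for which $G$ can be an oriented graph,

(iii) $s(R)$ is minimum among those for which $P$ is a graph and $G$ can be a graph,

(iv) $R\cup\Delta (2^\omega )$ is minimum among those which are quasi-orders (or partial orders).\smallskip

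\noindent (4) Assume that $\Ga =\Pii2$. The members of $\cal A$ of the form $R^e$ or $s(R)^e$ are a basis for the non-$\pot (\Ga )$ Borel locally countable Acyclic relations. Within this class, $R$, $s(R)$ and $R\cup\Delta (2^\omega )$ are minimum among the oriented graphs, the graphs, and the quasi-orders (or partial orders) respectively.\smallskip

\noindent (5) If $\Ga =\Pii1$, then $R=\Bo$, and\smallskip

(i) assertions (3).(ii)-(iv) hold with $\pot (\Pii1 )$ in place of $\pot (F_\sigma )$,

(ii) ${\cal A}\cup\{\Go ,s(\Go )\}$ is an antichain basis for the non-$\pot (\Ga )$ Borel relations contained in a $\pot (\Pii1 )$ Acyclic relation.\smallskip

\noindent (6) If $\Ga =\Sig1$, then $R=\{ (0\alpha ,1\alpha )\mid\alpha\in 2^\omega\}$, and $\{\Delta (2^\omega ),R,s(R)\}$ is an antichain basis for the non-$\pot (\Ga )$ Borel Acyclic relations. Within this class, $R$, $s(R)$ and $\Delta (2^\omega )$ are minimum among the oriented graphs, the graphs, and the quasi-orders (or partial orders) respectively. In particular, (3).(ii) and (3).(iii) hold for $G$ of any complexity.\end{thm}

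\noindent $\bullet$ The proof in [L3] starts from the Debs-Lecomte dichotomy, which rests on the representation theorem of Debs and Saint Raymond [D-SR]. It needs Debs's injective version from rank three on, the injective versions of Lecomte and Zamora [L-Z] in ranks one and two, and the $\Go$ dichotomy. The maps so obtained are then corrected by three further Cantor-like constructions and a long case analysis. We use none of these results. Our proof has three steps.\smallskip

\noindent - The member of $\cal A$ to be embedded is chosen in advance, by a finite pigeonhole argument. This leaves two disjoint Borel relations that cannot be separated.\smallskip

\noindent - We play a game with these two relations. A winning strategy for Player II would separate them on a comeager set for the Gandy-Harrington topology, and therefore everywhere. So Player I wins. In rank one, no game is needed.\smallskip

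\noindent - We repeatedly join two copies of a finite tree by an edge, which Player I provides. Acyclicity makes the limit map injective and excludes unwanted edges.\smallskip

 The price is an appeal to Borel determinacy. In particular, the game handles Borel pairs and not the analytic pairs of [L1], but Theorem \ref{main} needs no more.\bigskip

\noindent $\bullet$ Several ingredients are borrowed. Our trees are variants of the frames of [L1]-[L3], and Lemma \ref{nonpot} is a form of the category argument used there. Lemma \ref{louveau} is Louveau's argument for his separation theorem ([Lo1], [Lo2]). Sets of homomorphisms of finite trees are used as in Miller's proof of the $\Go$ dichotomy (see [Mi]). The use of acyclicity to get injectivity goes back to [K-S-T], and its use to exclude edges is in [L3]. Section 6 follows the argument of [L3]. Our game mixes those of Wadge and Banach-Mazur. In dimension one, Hurewicz-type theorems were proved with games by Louveau and Saint Raymond [Lo-SR], and more simply, using true stages, in [D-G-HT-T]. To our knowledge, the game of Section 3 and its use in Theorem \ref{high} are new.\bigskip

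\noindent $\bullet$ Section 2 defines $R$ and proves (1) and (2). Section 3 studies the game, and Section 4 builds the maps. We derive (3)-(5) in Section 5, and (6) in Section 6.

\section{The examples}

\head{Basic facts}

 We say that $S$ {\bf separates} $A$ from $B$ if $A\subseteq S$ and $S\cap B=\emptyset$. We will freely use the following classical facts.\smallskip

\noindent - Countably many finer Polish topologies have a common zero-dimensional Polish refinement, in which countably many given Borel sets are clopen (13.3 and 13.5 in [K]). So we may take $\sigma =\tau$ in the definition of $\pot (\Ga )$. This class is closed under finite unions, finite intersections, inverses, and pre-images by products of continuous maps.\smallskip

\noindent - If $S$ is a $\pot (\Ga )$ relation on $2^\omega$, then $S\cap H^2\in\Ga (H^2)$ for some dense $G_\delta$ set $H$ (8.38 in [K]).\smallskip

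\noindent - A Borel relation with closed vertical sections is $\pot (\Pii1 )$ (28.7 in [K]). Thus a Borel relation with countable vertical sections is $\pot (F_\sigma )$ (18.10 in [K]).\bigskip

\head{Frames}

\begin{defi} Given $u_l,v_l\in 2^l$ for $l\in\omega$, we set $T_0:=\emptyset$ and
$$T_{l+1}:=\{ (s\varepsilon ,t\varepsilon )\mid (s,t)\in T_l\wedge\varepsilon\in 2\}\cup\{ (u_l0,v_l1)\} .$$
We call $(u_l,v_l)_{l\in\omega}$ a {\bf frame} if $(u_l,v_l)\in T_l\cup\Delta (2^l)$ for each $l$. In this case, $K$ is the set of pairs $(\alpha ,\beta )$ such that $(\alpha\vert l,\beta\vert l)\in T_l$ for all large $l$.\end{defi}

 By induction, $T_l$ is an oriented graph and $s(T_l)$ is a connected acyclic graph on $2^l$. So $K$ is an Acyclic oriented graph. The sets $T_l\cup\Delta (2^l)$ are the levels of a tree on $2\times 2$ with body $K\cup\Delta$, which is therefore closed. If $(\alpha ,\beta )\in K$ and $\alpha (l)\not=\beta (l)$, then $(u_l0,v_l1)\subseteq (\alpha ,\beta )$. We need three frames.\smallskip

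\noindent (F1) $u_l:=v_l:=s_l$. Here $K=\Go$.\smallskip

\noindent (F2) $u_0:=v_0:=\emptyset$ and $(u_{l+1},v_{l+1}):=(0s_l,1s_l)$. Here $K=\Bo\cup\{ (0\gamma ,1\gamma )\mid\gamma\in 2^\omega\}$.\smallskip

\noindent (F3) $u_0:=v_0:=\emptyset$, and each $l\geq 1$ also gets a label $d_l\in 2$. List the triples $(s,t,d)\in 2^{<\omega}\times 2^{<\omega}\times 2$, each one infinitely often. If the $l$-th triple has $(s,t)\in T_m$ for some $m\leq l$, then $(u_l,v_l,d_l):=(s0^{l-m},t0^{l-m},d)$. Otherwise $(u_l,v_l,d_l):=(0^l,10^{l-1},0)$.\smallskip

 For (F2) and (F3), $K=(K\cup\Delta )\cap (N_0\times N_1)$ is closed and contains all the pairs $(0\gamma ,1\gamma )$. For (F3), the {\bf word} $w(\alpha ,\beta )\in 2^{\leq\omega}$ of $(\alpha ,\beta )\in K$ lists in order the labels $d_l$ of the $l\geq 1$ with $\alpha (l)\not=\beta (l)$. The word of an element of $T_m$ is defined in the same way.\bigskip

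\head{The relation $R$}

 Let $S_2\subseteq 2^\omega$ be the set of eventually zero sequences. For $\xi\geq 3$, fix a nondecreasing sequence $(\xi_n)$ in $[2,\xi )$ with $\sup_n(\xi_n+1)=\xi$, identify $z\in 2^\omega$ with $\big( (z)_n\big)_n\in (2^\omega )^\omega$, and set $S_\xi :=\{ z\mid\exists n~(z)_n\notin S_{\xi_n}\}$. By induction, $S_\xi$ is $\Sig\xi$-complete and invariant under finite changes. Hence $\{ z\mid qz\in S_\xi\}\notin\Pii\xi$ for each $q\in 2^{<\omega}$. We set $C_2:=\emptyset$, $C_\xi :=S_\xi$ if $\xi\geq 3$, and, using (F3),
$$R_\xi :=\{ p\in K\mid w(p)\mbox{ is finite or belongs to }C_\xi\} .$$
The pairs with a finite word form a locally countable $F_\sigma$ set, and $w$ is continuous on the rest of $K$. So $R_\xi\in\Sig\xi$, and $R_2$ is locally countable.

If $\xi\geq 2$, then we use (F3) and put $R:=R_\xi$ for $\Ga =\Pii\xi$, $R:=K\setminus R_\xi$ for $\Ga =\Sig\xi$. If $\Ga =\Pii1$, then we use (F2) and put $R:=\Bo$. In all these cases, $K\setminus R\in\Ga$. If $\Ga =\Sig1$, then $R$ is as in (6).\bigskip

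\noindent {\bf Notation.}~We add a blank letter $*$ to $2$. For $z\in\{ 0,1,*\}^\omega$, the sequence $\hat z\in 2^{\leq\omega}$ is obtained by erasing the blanks.

\begin{lem} \label{nonpot} (a) A $\pot (\Pii1 )$ set containing $\Go\cap N_s^2$ meets $\Delta (N_s)$.\smallskip

\noindent (b) Assume that $\Ga\not=\Sig1$, and that $V$ is a clopen rectangle meeting $K$ (meeting $K\setminus R$ if $\Ga =\Pii1$). Then $R\cap V$ is not $\pot (\Ga )$. In particular, $R$ is not $\pot (\Pii1 )$ and $\overline R=K$.\end{lem}

\pf (a) Let $H$ be a dense $G_\delta$ set such that our set is closed in $H^2$. For each $n$, the points $s_n0\gamma$ and $s_n1\gamma$ are in $H$ for comeager many $\gamma$. So $\Delta (H\cap N_s)$ is in the closure of $\Go\cap (H\cap N_s)^2$.\smallskip

\noindent (b) The case $\Ga =\Pii1$ follows from (a). As $K$ is closed, it remains to see that $S:=R_\xi\cap (N_s\times N_t)$ is not $\pot (\Pii\xi )$ if $\xi\geq 2$ and $(s,t)\in T_m$. Otherwise $S\cap H^2\in\Pii\xi (H^2)$, where $H$ is the intersection of dense open sets $O_n$.

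We define $(x_r,y_r)\in\bigcup_lT_l$ for $r\in\{ 0,1,*\}^{<\omega}$, starting with $(x_\emptyset ,y_\emptyset ):=(s,t)$. Given $(x_r,y_r)$, choose $c\not=\emptyset$ with $N_{x_rc}\cup N_{y_rc}\subseteq O_{\vert r\vert}$, and put $(x_{r*},y_{r*}):=(x_rc,y_rc)$. For $d\in 2$, choose $l$ with $d_l=d$ and $(u_l,v_l)$ of the form $(x_rc0^k,y_rc0^k)$, and put $(x_{rd},y_{rd}):=(u_l0,v_l1)$.

In the limit we get $h:\{ 0,1,*\}^\omega\rightarrow K\cap H^2\cap (N_s\times N_t)$ continuous with $w\big( h(z)\big) =q\hat z$, where $q$ is the word of $(s,t)$. Thus $h^{-1}(R_\xi )\in\Pii\xi$. If $\xi =2$, then this set is countable and dense, which contradicts Baire's theorem. If $\xi\geq 3$, then its trace on $2^\omega$ is $\{ z\mid qz\in S_\xi\}\notin\Pii\xi$.\eop

\noindent {\bf Proof of Theorem \ref{main}.(1).}~The set $R$ is the intersection of a $\check\Ga$ set and a closed set. It is not in $\Ga$ and, being Acyclic, has empty interior. So it is not the union of a $\Ga$ set and an open set. Wadge's lemma (21.14 in [K]) says that, for Borel subsets $D,R$ of zero-dimensional Polish spaces, $D$ is continuously reducible to $R$ or $R$ is continuously reducible to $\neg D$. If $D$ is the intersection of a $\check\Ga$ set and a closed set, then the second case is excluded.\eop

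\head{The antichain}

 Assume that $\Ga\not=\Sig1$. For $i,j,a,b\in 2$, let $R_{ijab}$ be the union of $R$ and of
$$R^{-1}\mbox{ if }i=1\mbox{,}\quad (K\setminus R)^{-1}\mbox{ if }j=1\mbox{,}\quad\Delta (N_0)\mbox{ if }a=1\mbox{,}\quad\Delta (N_1)\mbox{ if }b=1.$$
Then $\cal A$ consists of the $R_{ijab}$ with $ijab\not=1001$. Note that $R_{ijab}$ is symmetric exactly when $ij=10$.\bigskip

\noindent {\bf Proof of Theorem \ref{main}.(2).}~Each $R_{ijab}$ is contained in the closed acyclic relation $s(K)\cup\Delta$, and is not $\pot (\Ga )$ since its trace on $N_0\times N_1$ is $R$.

Let $f$ embed $P:=R_{ijab}\in\cal A$ into $P':=R_{i'j'a'b'}\in\cal A$, and set $F:=f\times f$. Pick $p\in K\setminus R$, and $p_n\in R$ tending to $p$. Then $F(p_n)\in P'\setminus\Delta\subseteq s(K)$, so that $F(p)\in s(K)\setminus P'$.\medskip

\noindent {\bf Case 1} $F(p)\in K$.\smallskip

 Then $F(p)\in K\setminus R$, and $F(p_n)\in R$ for large $n$. Reversing $p_n$ and $p$ gives $i=i'$ and $j=j'$. The loops at the two coordinates of $p$ give $ab=a'b'$.\medskip

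\noindent {\bf Case 2} $F(p)\in K^{-1}$.\smallskip

 For large $n$, $K^{-1}$ contains both $F(p_n)\in P'$ and $F(p)\notin P'$, so that $i'\not= j'$. If $i'j'=10$, then $P'$ and $P$ are symmetric, so that $ij=10$. The loops give $ab=b'a'$. As neither $ab$ nor $a'b'$ is $01$, we get $ab=a'b'$. If $i'j'=01$, then take a clopen rectangle $V\subseteq N_0\times N_1$ containing $p$ with $F[V]\subseteq N_1\times N_0$. The set $R\cap V=V\cap F^{-1}\big( (K\setminus R)^{-1}\big)$ is in $\Ga$, which contradicts Lemma \ref{nonpot}.\eop

\section{Separation and games}

 In this section and the next, $\N :=\omega^\omega$ and $\N^2$ carry their usual complete metrics bounded by $1$ (the maximum metric on $\N^2$). The effective notions are relative to a real parameter, chosen so that the ordinal $\xi$ is recursive and the countably many given Borel sets are $\Borel$. We use the following standard facts (see [Mo] and [H-K-Lo]).\smallskip

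\noindent - The $\Ana$ subsets of $\N^2$ generate the Gandy-Harrington topology, which is Baire. In this section, ``meager'' refers to this topology. In particular, a meager $\Ana$ set is empty.\smallskip

\noindent - The set $\Omega :=\{ x\in\N\mid\omega_1^x=\omega_1^{\rm CK}\}$ is $\Ana$, and $\Omega^2$ meets every nonempty $\Ana$ set, so that it is comeager. The traces of the $\Ana$ sets form a clopen basis for a Polish topology on $\Omega$. We give $\Omega^2$ the {\it product} topology. Its Borel sets have the Baire property for the Gandy-Harrington topology.\smallskip

\noindent - Disjoint $\Ana$ sets are separated by a $\Borel$ set. A $\Ca$ subset of $\N^2\times\omega$ with nonempty sections contains the graph of a total $\Borel$ function. The $\Borel$ reals can be listed as $c_n$, with $n$ in a $\Ca$ set on which the relation ``$c_n(k)=m$'' is $\Borel$.\bigskip

\head{Generic separation}

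 A {\bf code} of level $0$ is a pair of Borel codes for subsets of $\N$, and denotes the corresponding rectangle. A code of level $\eta\geq 1$ is a sequence of codes of levels less than $\eta$, and denotes the complement of the union of the sets they denote. This is a $\pot (\Pii\eta )$ set. We view a code $c$ as a real, and write $[c]$ for the set it denotes. For $1\leq\eta\leq\xi$, being a code of level less than $\eta$ is a $\Ca$ property (a tree has rank less than $\eta$ and its leaves carry Borel codes), and ``$p\in [c]$'' is $\Borel$ on the set of codes. Thus, if $A\subseteq\N^2$ is $\Ana$, then the sets
$$J_\eta (A):=\{ n\mid c_n\mbox{ is a code of level}<\eta\ \wedge\ [c_n]\cap A=\emptyset\}\mbox{,}\qquad O_\eta (A):=\bigcup_{n\in J_\eta (A)}[c_n]$$
are $\Ca$. The set $O_1(A)$ is the union of the $\Borel$ rectangles missing $A$. By two applications of the separation theorem, it contains every $\Ana$ rectangle missing $A$.

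\begin{lem} \label{louveau} (Louveau) Let $A,B\subseteq\N^2$ be $\Ana$, $1\leq\eta\leq\xi$, and $S\in\Pii\eta (\Omega^2)$. If $A\setminus S$ and $B\cap S$ are meager, then $A$ is separated from $B$ by a set having a $\Borel$ code of level $\eta$.\end{lem}

\pf We use induction on $\eta$, and first show that $B\subseteq O_\eta (A)$. Write $\Omega^2\setminus S=\bigcup_nE_n$, where $E_n$ is the trace of a $\Ana$ rectangle if $\eta =1$, and is $\Pii{\eta_n}$ with $1\leq\eta_n<\eta$ otherwise. Each $A\cap E_n$ is meager. If the $\Ana$ set $B\setminus O_\eta (A)$ is not empty, then the Baire property gives $n$ and a nonempty $\Ana$ subset $B'$ of it with $B'\setminus E_n$ meager. If $\eta =1$, then the rectangle meets $B'$ and misses $A$. If $\eta >1$, then the induction hypothesis applied to $(B',A,E_n)$ gives $B'\subseteq O_\eta (A)$. In both cases $B'$ meets $O_\eta (A)$, which is absurd.

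Now choose $\nu :\N^2\rightarrow J_\eta (A)$ in $\Borel$ with $p\in [c_{\nu (p)}]$ for each $p\in B$. The range of $\nu$ is $\Ana$, so that it is contained in a $\Borel$ set $J\subseteq J_\eta (A)$. The $c_n$ with $n\in J$ form the desired code.\eop

\head{The game}

 Fix $\xi\geq 2$, and disjoint $\Borel$ sets $A,B\subseteq\N^2$ with $A\not=\emptyset$. We set $D:=\{ z\in\{ 0,1,*\}^\omega\mid\hat z\in C_\xi\}$. This set is $\Sig\xi$ (it is empty if $\xi =2$), and contains no eventually blank sequence. Put $Q_{-1}:=\N^2$. In round $n\in\omega$,\smallskip

\noindent - Player I plays a nonempty $\Ana$ set $W_n\subseteq A\cap Q_{n-1}$,\smallskip

\noindent - Player II plays a letter $z(n)\in\{ 0,1,*\}$, and a $\Ana$ rectangle $Q_n\subseteq Q_{n-1}$ which meets $W_n$ and has diameter at most $2^{-n}$.\smallskip

 A legal move always exists. The closures of the $Q_n$ shrink to a point $p$, the {\bf limit} of the run. Player I wins if
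$$(z\in D\ \wedge\ p\in A)\ \vee\ (z\notin D\ \wedge\ p\in B).$$
There are countably many moves, and $(z,p)$ depends continuously on the run. So this is a Borel game, and one of the players has a winning strategy by Martin's theorem (20.5 in [K]).

\begin{lem} \label{game} If $A$ is not separable from $B$ by a $\pot (\Pii\xi )$ set, then Player I has a winning strategy.\end{lem}

\pf Assume that $\tau$ is a winning strategy for Player II, and enumerate the $\Ana$ sets. With each $p\in\Omega^2$ we associate a play against $\tau$: in each round, Player I plays the first legal set to which $\tau$ answers with a rectangle containing $p$. If there is none, then the play stops.

The set of $p$ whose play reaches a given position is a finite Boolean combination of $\Ana$ rectangles, and so is clopen in $\Omega^2$. Therefore the set $Z$ of $p$ whose play never stops is $G_\delta$, and the sequence $z_p$ of letters played is a continuous function of $p\in Z$. Thus
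$$S:=\{ p\in Z\mid z_p\notin D\}$$
is in $\Pii\xi (\Omega^2)$. If $p\in Z$, then the limit of its run is $p$. As $\tau$ wins, $S\cap B=\emptyset$ and $A\cap Z\subseteq S$.

Consider a position compatible with $\tau$ at which Player I has to move. Let $Q$ be its last rectangle, and $U$ be the union of the rectangles with which $\tau$ answers the legal moves. Every nonempty $\Ana$ subset of $A\cap Q$ is legal, and so meets the open set $U$. Hence $(A\cap Q)\setminus U$ is nowhere dense, and it contains each point of $A$ whose play stops at this position. As there are countably many positions, $A\setminus Z$ is meager. Lemma \ref{louveau} now separates $A$ from $B$ by a $\pot (\Pii\xi )$ set.\eop

\section{Building the maps}

 We fix a frame, a symmetric acyclic relation $G=\bigcup_lF_l$ on $\N$, where $(F_l)$ is an increasing sequence of closed sets, and disjoint Borel relations $A,B$ on $\N$ with $A\subseteq G\setminus\Delta$. We refine the Polish topology of $\N^2$ so that $A$ and $B$ become closed, and choose a complete metric $\rho\leq 1$ for the new topology which dominates the usual metric. We may assume that $A$, $B$, $G$ and the members of a countable basis for this topology are $\Borel$. Unless $\rho$ is mentioned, closures refer to the usual topology.\bigskip

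\head{Doubling a finite tree}

 If $\Phi$ is a set of maps from $2^l$ into $\N$, then we write $\Phi (s):=\{\varphi (s)\mid\varphi\in\Phi\}$ and $\Phi (s,t):=\big\{\big(\varphi (s),\varphi (t)\big)\mid\varphi\in\Phi\big\}$.

\begin{defi} An {\bf $l$-condition} is a nonempty $\Ana$ set $\Phi$ of injective homomorphisms from $(2^l,T_l)$ into $(\N ,G)$ such that, for all $s,t\in 2^l$,\smallskip

(a) $\Phi (s,t)$ has $\rho$-diameter at most $2^{-l}$,

(b) $\overline{\Phi (s)}\cap\overline{\Phi (t)}=\emptyset$ if $s\not= t$,

(c) $\overline{\Phi (s)}\times\overline{\Phi (t)}$ misses $F_l$ if $s\not= t$ are not adjacent in $T_l$.\smallskip

\noindent An $(l+1)$-condition $\Phi'$ {\bf extends $\Phi$ through $W$} if, for each $\varphi\in\Phi'$, the maps $s\mapsto\varphi (s0)$ and $s\mapsto\varphi (s1)$ are in $\Phi$, and $\big(\varphi (u_l0),\varphi (v_l1)\big)\in W$.\end{defi}

 The $0$-conditions are just the nonempty $\Ana$ subsets of $\N$. A nonempty $\Ana$ subset of an $l$-condition is an $l$-condition.

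\begin{lem} \label{double} Let $\Phi$ be an $l$-condition, and $W\subseteq G$ be a $\Ana$ set which meets $\big(\Phi (u_l)\times\Phi (v_l)\big)\setminus\Phi (u_l,v_l)$. Then some $(l+1)$-condition extends $\Phi$ through $W$.\end{lem}

\pf Take $\varphi_0,\varphi_1\in\Phi$ such that $(x,y):=\big(\varphi_0(u_l),\varphi_1(v_l)\big)$ is in $W\setminus\Phi (u_l,v_l)$. The points $x,y$ are not both in the range of the same $\varphi_\varepsilon$, since otherwise (b) gives $(x,y)=\big(\varphi_\varepsilon (u_l),\varphi_\varepsilon (v_l)\big)$. So $\{ x,y\}$ is an edge of $G$, with $x\not= y$, which lies in neither of the two image trees. If these trees had a common vertex, then their union would connect $x$ to $y$, and this edge would close a cycle. Thus $\varphi (s\varepsilon ):=\varphi_\varepsilon (s)$ defines an injective homomorphism from $T_{l+1}$ into $G$.

As $T_{l+1}$ is connected and $G$ is acyclic, $\big(\varphi (s),\varphi (t)\big)\notin G$ if $s\not= t$ are not adjacent. Consider the $\Ana$ set of all the injective homomorphisms made of two members of $\Phi$ joined by an edge in $W$. We get (a)-(c) by requiring the value at each pair $(s,t)$ to lie in a small enough basic $\rho$-neighborhood of $\big(\varphi (s),\varphi (t)\big)$.\eop

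\begin{lem} \label{limit} Assume that, for each $l$, $\Phi_l$ is an $l$-condition and $\Phi_{l+1}$ extends $\Phi_l$ through $W^l$. Then $\{ f(\alpha )\} :=\bigcap_l\overline{\Phi_l(\alpha\vert l)}$ defines a continuous injection $f:2^\omega\rightarrow\N$ with
\begin{equation}\label{only}(f\times f)^{-1}(G)\subseteq s(K)\cup\Delta .\end{equation}
If $s,t\in 2^l$ and $\gamma\in 2^\omega$, then $\big( f(s\gamma ),f(t\gamma )\big)$ is in the $\rho$-closure of $\Phi_l(s,t)$. In particular, $\big( f(u_l0\gamma ),f(v_l1\gamma )\big)$ is in the $\rho$-closure of $W^l$.\end{lem}

\pf We have $\Phi_{l+1}(s\varepsilon ,t\varepsilon )\subseteq\Phi_l(s,t)$ and $\Phi_{l+1}(s\varepsilon )\subseteq\Phi_l(s)$. So $f$ is well defined and continuous by (a), and injective by (b). If $(\alpha ,\beta )\notin s(K)\cup\Delta$, then $\alpha\vert l,\beta\vert l$ are distinct and not adjacent for all large $l$, and (c) gives $\big( f(\alpha ),f(\beta )\big)\notin G$. Finally, the sets $\Phi_m\big( (s\gamma )\vert m,(t\gamma )\vert m\big)$, for $m\geq l$, decrease and have vanishing $\rho$-diameters. Their $\rho$-limit is also their usual limit, which is $\big( f(s\gamma ),f(t\gamma )\big)$.\eop

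 Let us say that $(S,S')$ is {\bf realized} in $(A,B)$ if there is a continuous injection $f:2^\omega\rightarrow\N$ satisfying (\ref{only}) such that $f\times f$ sends $S$ into $A$ and $S'$ into $B$.\bigskip

\head{Rank at least two}

\begin{thm} \label{high} Let $\xi\geq 2$. If $A$ is not separable from $B$ by a $\pot (\Pii\xi )$ set, then $(R_\xi ,K\setminus R_\xi )$ is realized in $(A,B)$, for the frame (F3).\end{thm}

\pf Lemma \ref{game} gives a winning strategy $\sigma$ for Player I. We construct conditions $\Phi_l$, and positions $\pi_l$ compatible with $\sigma$ and ending with a move $W^l\subseteq A$ of Player I. We will ensure that $W^l$ meets $\big(\Phi_l(u_l)\times\Phi_l(v_l)\big)\setminus\Phi_l(u_l,v_l)$, and that $\Phi_{l+1}$ extends $\Phi_l$ through $W^l$.\medskip

\noindent $\bullet$ We set $\Phi_0:=\N$, and $\pi_0$ consists of the first move $W^0$ of $\sigma$. This is suitable since $A$ is irreflexive.

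Let $l\geq 1$. Lemma \ref{double} gives $\Psi$ extending $\Phi_{l-1}$ through $W^{l-1}$. Let $m<l$ be the last coordinate where $u_l$ and $v_l$ differ. Then $(u_l,v_l)$ is of the form $(u_m0c,v_m1c)$, so that $\Psi (u_l,v_l)\subseteq W^m$. We resume the game at $\pi_m$, and repeat the following step. At its beginning, $\Psi (u_l,v_l)$ meets the last move $W_n$ of Player I.

\begin{quote} Shrink $\Psi$ to a nonempty $\Ana$ set for which $\Psi (u_l,v_l)$ is contained in $W_n$ and has $\rho$-diameter at most $2^{-n}$. Player II plays the rectangle $\Psi (u_l)\times\Psi (v_l)$, with the letter $d_l$ the first time and the letter $*$ afterwards. Let $W_{n+1}$ be the answer of $\sigma$. Stop if $W_{n+1}\not\subseteq\Psi (u_l,v_l)$.\end{quote}

\noindent The move of Player II is legal since $W_n$ is contained in the rectangle $Q_{n-1}$. Assume that we never stop. The successive sets $\Psi (u_l,v_l)\subseteq A$ decrease and have vanishing $\rho$-diameters, so that the limit of the run is in $A$. But the sequence of letters is eventually blank and $\sigma$ wins, so that this limit is in $B$, which is absurd. So we stop. We let $\Phi_l$ be the last value of $\Psi$, $\pi_l$ be the position reached, and $W^l$ be its last move. As $W^l\subseteq\Phi_l(u_l)\times\Phi_l(v_l)$, our requirements are met.\medskip

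\noindent $\bullet$ Let $f$ be given by Lemma \ref{limit}, and $(\alpha ,\beta )\in K$. If $w(\alpha ,\beta )$ is finite, then $(\alpha ,\beta )$ is of the form $(u_l0\gamma ,v_l1\gamma )$, and $\big( f(\alpha ),f(\beta )\big)\in A$ since $A$ is $\rho$-closed.

Otherwise, let $0=l_0<l_1<\cdots$ be the coordinates where $\alpha$ and $\beta$ differ. Then $(u_{l_k},v_{l_k})=(\alpha\vert l_k,\beta\vert l_k)$, so that $\pi_{l_{k+1}}$ continues $\pi_{l_k}$. These positions form a run compatible with $\sigma$, whose letters satisfy $\hat z=w(\alpha ,\beta )$. The rectangles $\Phi_{l_k}(\alpha\vert l_k)\times\Phi_{l_k}(\beta\vert l_k)$ are played in this run for $k\geq 1$, so that its limit is $\big( f(\alpha ),f(\beta )\big)$. As $\sigma$ wins, this point is in $A$ if $w(\alpha ,\beta )\in C_\xi$, and in $B$ otherwise.\eop

\head{Rank one}

\begin{thm} \label{low} Assume that $G$ is closed, and that $A$ is not separable from $B$ by a $\pot (\Pii1 )$ set. Then $(\Bo ,K\setminus\Bo )$ is realized in $(A,B)$ for the frame (F2), or $(\Go ,\Delta )$ is realized in $(A,B)$ for the frame (F1).\end{thm}

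\pf As $O_1(A)$ is potentially open, the $\Ana$ set $E:=B\setminus O_1(A)$ is not empty. Every $\Ana$ rectangle meeting $E$ meets $A$. In particular, $E\subseteq\overline A\subseteq G$.

If $E\not\subseteq\Delta$, then we use (F2), with $\Phi_0:=\N$, $W^0:=E$, and $W^l:=A$ for $l\geq 1$. If $E\subseteq\Delta$, then we use (F1), with $\Phi_0:=\{ x\mid (x,x)\in E\}$ and $W^l:=A$ for each $l$. We build the $\Phi_l$ by Lemma \ref{double}. It clearly applies when $W^l=E$. When $W^l=A$, the form of the frame gives $\Phi_l(u_l,v_l)\subseteq E$. So $A$ meets $\Phi_l(u_l)\times\Phi_l(v_l)$ and misses $\Phi_l(u_l,v_l)$, as required. We conclude with Lemma \ref{limit}, since $A$ and $B$ are $\rho$-closed.\eop

\section{The basis when $\Ga$ contains the closed sets}

\noindent {\bf Notation.}~Let $P$ be a Borel relation on a Polish space $X$, with characteristic function $\chi$. We set $X_a:=\{ x\in X\mid\chi (x,x)=a\}$ and, for $i,j,a,b\in 2$,
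$$\begin{array}{l}
A_{iab}:=\{ (x,y)\in X_a\times X_b\mid x\not= y\ \wedge\ \chi (x,y)=1\ \wedge\ \chi (y,x)=i\}\mbox{,}\\[3pt]
B_{jab}:=\{ (x,y)\in X_a\times X_b\mid\chi (x,y)=0\ \wedge\ \chi (y,x)=j\} .
\end{array}$$

\begin{prop} \label{basis} Assume that $\Ga\not=\Sig1$, $P$ is not $\pot (\Ga )$, and $P$ is contained in an Acyclic relation $G$ which is $\pot (F_\sigma )$, and $\pot (\Pii1 )$ if $\Ga =\Pii1$. Then a member of $\cal A$ embeds into $P$, or $\Ga =\Pii1$ and one of $\Go$, $s(\Go )$ embeds into $P$.\end{prop}

\pf Replacing $G$ with $s(G)$ and refining the topology, we may assume that $X$ is a closed subset of $\N$, and that $G$ is symmetric and $F_\sigma$ (closed if $\Ga =\Pii1$).

If each $A_{iab}$ was separated from $B_{jab}$ by a $\pot (\Ga )$ set $S_{ijab}$, then
$$P=\Delta (X_1)\cup\bigcup_{a,b,i}\big( (X_a\times X_b)\cap S_{i0ab}\cap S_{i1ab}\big)$$
would be $\pot (\Ga )$. So fix $ijab$ such that $A:=A_{iab}$ is not separable from $B:=B_{jab}$ by a $\pot (\Ga )$ set. As $A_{110}=A_{101}^{-1}$ and $B_{010}=B_{001}^{-1}$, we may assume that $ijab\not=1001$.

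If $\Ga =\Pii\xi$, then we apply Theorem \ref{high} or Theorem \ref{low} to $(A,B)$. If $\Ga =\Sig\xi$, then $B':=(B\cap G)\setminus\Delta$ is not separable from $A$ by a $\pot (\Pii\xi )$ set $S$, since otherwise $G\setminus (\Delta\cup S)\in\pot (\Sig\xi )$ would separate $A$ from $B$. In this case we apply Theorem \ref{high} to $(B',A)$. There are two possible outcomes.\smallskip

\noindent - Some $f$ realizes $(R,K\setminus R)$ in $(A,B)$. As $K$ contains the pairs $(0\gamma ,1\gamma )$, $f[N_0]\subseteq X_a$ and $f[N_1]\subseteq X_b$. So $(f\times f)^{-1}(P)$ agrees with $R_{ijab}$ on $\Delta$. It also does on $s(K)$ by the definition of $A$ and $B$, and elsewhere by (\ref{only}).\smallskip

\noindent - $\Ga =\Pii1$ and some $f$ realizes $(\Go ,\Delta )$ in $(A,B)$. Then $f$ takes values in $X_0$. By (\ref{only}), $(f\times f)^{-1}(P)$ is $\Go$ if $i=0$, and $s(\Go )$ if $i=1$.\eop

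\noindent {\bf Proof of Theorem \ref{main}.(3)-(5).}~The proposed examples belong to the relevant classes. Indeed, they are not $\pot (\Ga )$ by Lemma \ref{nonpot}, $K$ is a closed Acyclic oriented graph, $s(K)\cup\Delta$ and $s(\Go )\cup\Delta$ are closed and acyclic, $R\cup\Delta$ is a partial order, and $R_2$ is locally countable.\medskip

\noindent $\bullet$ Proposition \ref{basis} gives (3).(i), and the basis in (5).(ii). Let us check that the latter is an antichain. The relations $\Go$ and $s(\Go )$ are incomparable, by symmetry. They become closed when the diagonal is added, unlike the members of $\cal A$, which therefore do not embed into them. Conversely, they accumulate on the diagonal, while $R_{ijab}\setminus\Delta\subseteq s(K)$ does not. So they do not embed into a member of $\cal A$.\medskip

\noindent $\bullet$ We prove (3).(ii)-(iv) and (5).(i) together. Take the embedding $f$ given by Proposition \ref{basis}, and set $G':=(f\times f)^{-1}(G)$. The embedded relation is neither $\Go$ nor $s(\Go )$. Indeed, in (ii) and (iii) $G'$ would be an irreflexive $\pot (\Pii1 )$ set containing $\Go$, contrary to Lemma \ref{nonpot}.(a), and in (iv) the embedded relation is reflexive. So it is some $R_{ijab}$.\smallskip

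\noindent (ii) As $G'$ is an oriented graph, $i=a=b=0$. If $j=1$, then $R=K\cap G'$ and $K\setminus R=K\cap {G'}^{-1}$. So $R$ is both $\pot (F_\sigma )$ and $\pot (G_\delta )$, and is $\pot (\Pii1 )$ if $\Ga =\Pii1$. This is absurd since $R$ is not $\pot (\Ga )$.\smallskip

\noindent (iii) The only graph among the $R_{ijab}$ is $s(R)$.\smallskip

\noindent (iv) Reflexivity gives $a=b=1$. As $R$ is not $\pot (\Pii1 )$, one of its vertical sections, say at $\alpha$, is not closed. This gives $\beta\not=\beta'$ and $\beta''$ with $(\alpha ,\beta ),(\alpha ,\beta')\in R$ and $(\alpha ,\beta'')\in K\setminus R$. Distinct points of $N_1$ are never related. So the path $(\beta',\alpha ,\beta )$ contradicts transitivity if $i=1$, and the path $(\beta'',\alpha ,\beta )$ does if $j=1$.\medskip

\noindent $\bullet$ For (4), note that $P$ is $\pot (F_\sigma )$, so that (3) applies with $G:=P$. It remains to see that $j=0$ if $R_{ijab}$ is locally countable. Otherwise $K\setminus R$ is locally countable and thus $\pot (F_\sigma )$, so that $R$ is $\pot (\Pii2 )$, which is absurd.\eop

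\section{The class of open sets}

\noindent {\bf Proof of Theorem \ref{main}.(6).}~The $\pot (\Sig1 )$ sets are the countable unions of Borel rectangles. The Acyclic closed relations $\Delta (2^\omega )$, $R$, $s(R)$ are uncountable and contain no rectangle with two points, so that they are not $\pot (\Sig1 )$. Reflexivity and symmetry show that they form an antichain, and that the assertions about minimum relations follow from the basis property. So let $P$ be a non-$\pot (\Sig1 )$ Borel Acyclic relation on $X$. We keep the notation of Section 5, and first define continuous injections $g_0,g_1:2^\omega\rightarrow X$.\medskip

\noindent {\bf Case 1} $X_1$ is uncountable.\smallskip

 We take $g_0=g_1$ with values in $X_1$.\medskip

\noindent {\bf Case 2} $X_1$ is countable.\smallskip

 Call a set {\it thin} if it is covered by countably many horizontal and vertical lines. Thin Borel sets are $\pot (\Sig1 )$ and $P\setminus (A_{000}\cup A_{100})$ is thin, so that some $A_{i00}$ is not thin. Write it as the range of a continuous map $(h_0,h_1)$ defined on $\N$, and remove from $\N$ the open sets with thin image. In the nonempty closed set that remains, each nonempty relatively open set contains two points at which both $h_0$ and $h_1$ differ. A Cantor scheme gives a Cantor set on which $h_0$ and $h_1$ are injective (this is a result of [P]). As $h_0\not= h_1$ everywhere, we can shrink it so that its two images are disjoint. We obtain $g_0,g_1$, with disjoint ranges in $X_0$, such that $\big( g_0(\alpha ),g_1(\alpha )\big)\in A_{i00}$ for each $\alpha$.\medskip

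 In both cases, the four Borel sets $(g_\varepsilon\times g_{\varepsilon'})^{-1}(P)$ are meager. Otherwise one of them is comeager in an open rectangle $U\times V$, and a generic point of $U^2\times V^2$ gives a cycle of length four in $s(P)$. Mycielski's theorem (19.1 in [K]) provides a continuous injection $h:2^\omega\rightarrow 2^\omega$ such that $\big( h(\alpha ),h(\beta )\big)$ is outside these meager sets whenever $\alpha\not=\beta$. In Case 1, $g_0\circ h$ embeds $\Delta (2^\omega )$ into $P$. In Case 2, $\varepsilon\alpha\mapsto g_\varepsilon\big( h(\alpha )\big)$ embeds $R$ into $P$ if $i=0$, and $s(R)$ into $P$ if $i=1$.\eop

\section{References}

\noindent [D-G-HT-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, An effective classification of Borel Wadge classes, arXiv:2211.07961

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

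\noindent [H-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, A Glimm-Effros dichotomy for Borel equivalence relations, {\it J. Amer. Math. Soc.} 3 (1990), 903-928

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, How can we recognize potentially $\Pii\xi$ subsets of the plane?, {\it J. Math. Log.} 9, 1 (2009), 39-62

\noindent [L2]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013)

\noindent [L3]\ \ D. Lecomte, Acyclicity and reduction, arXiv:1607.04010 (the main theorem is Theorem 1.9 in the version of July 2016)

\noindent [L-Z]\ \ D. Lecomte and R. Zamora, Injective tests of low complexity in the plane, arXiv:1507.05015

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

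\noindent [Lo2]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, {\it Ast\'erisque} 78 (1980)

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

\noindent [Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory, {\it Bull. Symbolic Logic} 18 (2012), 554-575

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [P]\ \ T. C. Przymusi\'nski, On the notion of $n$-cardinality, {\it Proc. Amer. Math. Soc.} 69 (1978), 333-338

\end{document}
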